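\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uH}{\underline{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title[Parabolic projective functors via star operations]
{Parabolic projective functors in type $A$\\ via star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kildetoft and Mazorchuk showed that, in type $A$, an indecomposable projective
functor stays indecomposable or vanishes on the regular block of a parabolic
category $\cO$, and that projective functors on this block are determined by
their action on the Grothendieck group. We give a short proof of both
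statements which uses no $2$-representation theory. Star operations reduce
the first statement to translations through walls, and the second follows by a
dimension count. The proof also determines all natural transformations of
non-positive degree between the restricted functors.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s1}

Tensoring with finite dimensional modules preserves the category $\cO$ of
\cite{BGG}, as well as its parabolic subcategories $\cO^{\fp}$ from \cite{RC}.
Direct summands of the resulting functors are known as {\em projective
functors}. By \cite{BG}, the indecomposable projective endofunctors $\theta_x$
of the principal block $\cO_0$ are indexed by the elements $x$ of the Weyl group
$W$. We write $\theta_x^{\fp}$ for the restriction of $\theta_x$ to
$\cO_0^{\fp}$. A {\em projective functor on} $\cO_0^{\fp}$ is a direct summand
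of a finite direct sum of such restrictions.

In general $\theta_x^{\fp}$ may decompose, see \cite[Example~3.7(c)]{St2}. In
her work on tangle invariants, Stroppel proved that this does not happen for
maximal parabolic subalgebras in type $A$, and that in this case projective
functors are determined by their action on the Grothendieck group, see
\cite[Theorems~5.1 and~5.7]{St2}. Kildetoft and Mazorchuk removed the maximality
assumption and so settled \cite[Conjecture~3.3]{St2} in type $A$. This note gives
a simpler proof of their result, \cite[Theorem~1]{KM}.

\begin{theorem}\label{thm1}
Let $\fp$ be a parabolic subalgebra of $\mathfrak{sl}_n(\mathbb{C})$ which
contains the Borel subalgebra defining $\cO$.
\begin{enumerate}[$($i$)$]
\item\label{thm1.1} For every $x\in W$, the functor $\theta_x^{\fp}$ is
indecomposable or zero.
\item\label{thm1.2} Two projective functors on $\cO_0^{\fp}$ which induce the
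same operator on the Grothendieck group are isomorphic.
\end{enumerate}
\end{theorem}

The proof in \cite{KM}, which is the only earlier one we know of, depends on the
classification of simple transitive $2$-representations due to Mazorchuk and
Miemietz. It also needs estimates of Loewy lengths by Lusztig's
$\mathbf{a}$-function, the identification of the two-sided cell order with the
dominance order, and non-degeneracy of Cartan matrices of cellular algebras.
None of this is used below. We look instead at graded natural transformations,
and obtain the following sharper form of Theorem~\ref{thm1}\eqref{thm1.1}.

\begin{theorem}\label{thm2}
For $\fp$ as above and $x,y\in W$, every natural transformation
$\theta_x^{\fp}\to\theta_y^{\fp}$ of negative degree is zero. Every natural
transformation of degree zero is zero if $x\neq y$, and is a scalar multiple of
the identity if $x=y$.
\end{theorem}

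The idea is that graded dimensions of spaces of natural transformations define
an invariant bilinear form on the Hecke algebra. A one-line computation,
Formula~\eqref{eqkey}, shows that the lowest degree part of any such form is
unchanged by star operations. This reduces Theorem~\ref{thm2} to translations
through walls. For those, adjunction turns the claim into indecomposability of a
singular parabolic category, which we read off from Jantzen's sum formula.

Several ingredients have precedents. Moving a pair of permutations by star
operations goes back to Kazhdan and Lusztig \cite[Sections~4 and~5]{KL} and Vogan
\cite{Vo}; a recent instance, for transition matrices between positive bases, is
\cite[Lemma~3.8]{Pos}. Constant terms of invariant forms on Hecke algebra modules
are studied in \cite[Section~4]{Ge} and \cite{Ha}. Degree zero endomorphisms are
used to test indecomposability of translated simple modules in
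\cite[Section~5]{KMM}. Indecomposability of singular parabolic categories in type
$A$ is a theorem of Brundan \cite{Br}, and was recovered from the sum formula by
Xiao \cite{Xi}; we include a short proof. Finally, the count which gives
Theorem~\ref{thm1}\eqref{thm1.2} is close to the description of annihilators of
permutation modules in \cite{DN,RSS}.

Sections~\ref{s2} and~\ref{s3} state the standard facts that we quote from Lie
theory and from combinatorics. The proofs are in Section~\ref{s4}.

\section{Preliminaries on category $\cO$}\label{s2}

\subsection{Notation}\label{s2.1}

The ground field is $\mathbb{C}$, and $W=S_n$, with length function $l$ and
Bruhat order $<$. Let $\pi=(\pi_1,\dots,\pi_r)$ be the composition of $n$ given
by the Levi factor of $\fp$, and let $\pi^+$ be the partition with the same
parts. The composition $\pi$ cuts each $n$-tuple into $r$ consecutive
{\em segments}. For a composition $\lambda$ of $n$, we denote by $S_\lambda$ the
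corresponding Young subgroup and by $w_\lambda$ its longest element.

Weights are written as $n$-tuples, and $\Delta(a)$ is the Verma module of highest
weight $a-\rho$, where $\rho$ is half the sum of the positive roots. For a
partition $\lambda$ of $n$, let $\xi_\lambda$ be the weakly decreasing tuple in
which $-i$ occurs $\lambda_i$ times. Its stabilizer is $S_\lambda$. Let
$\cO_\lambda$ be the block of $\cO$ containing $\Delta(\xi_\lambda)$, and set
$\cO_\lambda^{\fp}:=\cO_\lambda\cap\cO^{\fp}$.

\subsection{Parabolic Verma modules}\label{s2.2}

The parabolic Verma modules $\Delta^{\fp}(a)$ in $\cO_\lambda^{\fp}$ are indexed
by the rearrangements $a$ of $\xi_\lambda$ which decrease strictly on each
segment. They are indecomposable, and their classes form a basis of the
Grothendieck group $[\cO_\lambda^{\fp}]$. For an arbitrary rearrangement $b$ of
$\xi_\lambda$, put
\begin{displaymath}
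\chi(b):=\sum_{u\in S_\pi}(-1)^{l(u)}[\Delta(ub)].
\end{displaymath}
Then $[\Delta^{\fp}(a)]=\chi(a)$, see \cite[Chapter~9]{Hu}. Thus $\chi(b)=0$ if
some segment of $b$ has a repeated entry. Otherwise
$\chi(b)=\pm[\Delta^{\fp}(a)]$, where $a$ is obtained by sorting the segments of
$b$.

{\em Jantzen's sum formula} says that $\Delta^{\fp}(a)$ has a finite chain of
submodules $N_1\supseteq N_2\supseteq\cdots$ such that
\begin{equation}\label{eqsum}
\sum_k[N_k]=\sum_{(p,q)}\chi\big((p,q)a\big).
\end{equation}
Here $(p,q)$ runs over all transpositions for which $p<q$ lie in different
segments and $a_p>a_q$. See \cite[Lemma~3 and Satz~2]{Ja}, and
\cite[Theorem~3.2]{Xi} for this formulation.

\subsection{Graded functors}\label{s2.3}

Each block above is the module category of a basic finite dimensional algebra
which is non-negatively graded with semi-simple degree zero part, see \cite{BGS}.
The parabolic subcategory corresponds to a graded quotient of this algebra. The
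shift $\langle1\rangle$ raises degrees by one.

All our functors are given by tensoring with finite dimensional graded
bimodules. Natural transformations of the underlying ungraded functors are
bimodule maps, so they form a finite dimensional graded space
$\mathrm{Hom}(F,G)$. In particular, the Krull-Schmidt theorem applies. Set
\begin{displaymath}
h(F,G):=\sum_{k\in\mathbb{Z}}\dim\mathrm{Hom}(F,G)_k\,v^k,
\end{displaymath}
so that $h(F\langle-1\rangle,G)=h(F,G\langle1\rangle)=v\,h(F,G)$. If $U$ is left
adjoint to $T$ as a graded functor, then the unit and counit give
\begin{equation}\label{eqadj}
h(UF,G)=h(F,TG)\quad\text{ and }\quad h(FT,G)=h(F,GU).
\end{equation}
The functors below preserve the parabolic subcategories. As these are full,
isomorphisms and adjunctions between the functors remain valid after restriction.

\subsection{Projective functors and the Hecke algebra}\label{s2.4}

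Let $\mathcal{H}$ be the Hecke algebra of $W$ over $\mathbb{Z}[v,v^{-1}]$, with
Kazhdan-Lusztig basis $\{\uH_x\}$ normalized as in \cite{So}. The functors
$\theta_x$ have standard graded lifts, for which
$\theta_x\langle k\rangle\mapsto v^k\uH_x$ is an anti-isomorphism from the split
Grothendieck ring of graded projective functors on $\cO_0$ to $\mathcal{H}$. For
a simple reflection $s$, the graded functor $\theta_s$ is self-adjoint. See
\cite{St1} and \cite[Lecture~7]{Ma}.

Forgetting the grading, identify $[\cO_0]$ with $\mathbb{Z}[W]$ via
$[\Delta(w\rho)]\mapsto w$. Then $\theta_x$ acts as right multiplication by
$\uH_x|_{v=1}$. By Subsection~\ref{s2.2}, the subgroup $[\cO_0^{\fp}]$ is the
right ideal generated by $\sum_{u\in S_\pi}(-1)^{l(u)}u$, that is, the $W$-module
induced from the sign representation of $S_\pi$.

\subsection{Translation to and from walls}\label{s2.5}

The translation functors $T:\cO_0\to\cO_\lambda$ and $U:\cO_\lambda\to\cO_0$ have
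graded lifts such that $U$ is left adjoint to $T$ and
\begin{equation}\label{eqwall}
UT\cong\theta_{w_\lambda}\langle l(w_\lambda)\rangle,\qquad
TU\cong\bigoplus_{u\in S_\lambda}\Id\langle 2l(u)\rangle.
\end{equation}
See \cite[Subsection~2.4]{CM2} and \cite[Proposition~4.1]{CM1}. In the notation
used there, $U=\theta^{out}$ and $T=\theta^{on}\langle l(w_\lambda)\rangle$.

\section{Preliminaries from combinatorics}\label{s3}

\subsection{Star operations}\label{s3.1}

A simple reflection $s$ is a {\em right descent} of $x$ if $xs<x$, and a
{\em left descent} if $sx<x$. By \cite[Subsection~2.3]{KL}, there are integers
$\mu(z,x)$ such that
\begin{equation}\label{eqmult}
\uH_x\uH_s=
\begin{cases}
(v+v^{-1})\uH_x, & xs<x;\\
\uH_{xs}+\sum_{z<x,\ zs<z}\mu(z,x)\uH_z, & xs>x.
\end{cases}
\end{equation}
Moreover, if $z<x$, $xs<x$ and $zs>z$, then $\mu(z,x)=\delta_{z,xs}$.

For non-commuting simple reflections $s$ and $t$, let $D(s,t)$ be the set of all
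$x$ with $xs<x$ and $xt>x$. For $x\in D(s,t)$, exactly one of $xs$ and $xt$ lies
in $D(t,s)$; call it $x^*$. These {\em right star operations} are mutually
inverse bijections between $D(s,t)$ and $D(t,s)$. By the previous paragraph, all
terms of $\uH_x\uH_t$ have right descent $t$, and only $\uH_{xs}$ or $\uH_{xt}$
can fail to have right descent $s$. This gives
\begin{equation}\label{eqstar}
\uH_x\uH_t\in\uH_{x^*}+\sum_{zs<z,\ zt<z}\mathbb{Z}\,\uH_z
\qquad\text{ for }x\in D(s,t).
\end{equation}
{\em Left star operations} are defined symmetrically, and the mirror images of
\eqref{eqmult} and \eqref{eqstar} hold as well.

\subsection{The Robinson-Schensted correspondence}\label{s3.2}

This is a bijection $x\mapsto(P(x),Q(x))$ from $W$ to the set of pairs of
standard tableaux with $n$ boxes and equal shape. We denote the shape by $\sh(x)$
and its partition of column lengths by $\col(x)$. We need the following
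properties, see \cite[Chapter~6 and Appendix~A3]{BB}.
\begin{itemize}
\item The transposition $(i,i+1)$ is a right (resp.\ left) descent of $x$ if and
only if $i+1$ lies in a lower row than $i$ in $Q(x)$ (resp.\ $P(x)$).
\item Right (resp.\ left) star operations are the Knuth (resp.\ dual Knuth)
relations, whose equivalence classes are the fibres of $P$ (resp.\ $Q$). Hence
$x$ and $y$ are joined by a sequence of star operations if and only if
$\col(x)=\col(y)$.
\item For a partition $\lambda$, we have $\col(w_\lambda)=\lambda$, and both
tableaux of $w_\lambda$ are filled with $1,\dots,n$ column by column.
\end{itemize}

\subsection{Young's rule}\label{s3.3}

The simple $\mathbb{C}[W]$-module indexed by a partition $\nu$ has dimension
$f_\nu$, the number of standard tableaux of shape $\nu$. It occurs in the
permutation module on the cosets of $S_\pi$ if and only if $\nu\unrhd\pi^+$ in
the dominance order, see \cite[Chapters~2 and~3]{JK}.

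\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{s4}

\subsection{Invariant forms}\label{s4.1}

Call a $\mathbb{Z}[v,v^{-1}]$-bilinear form on $\mathcal{H}$ {\em invariant} if
$(a\uH_s,b)=(a,b\uH_s)$ and $(\uH_sa,b)=(a,\uH_sb)$ for all $a,b\in\mathcal{H}$
and all simple reflections $s$.

\begin{proposition}\label{propform}
Suppose that an invariant form satisfies $(\uH_x,\uH_y)\in\mathbb{Z}[v]$ for all
$x,y\in W$, and let $m(x,y)$ be the constant term of $(\uH_x,\uH_y)$. Then
\begin{displaymath}
m(x,y)=\delta_{x,y}\,m(w_\lambda,w_\lambda),\quad\text{ where }\lambda=\col(x).
\end{displaymath}
\end{proposition}

\begin{proof}
The assumptions are symmetric in left and right, and in the two arguments of the
form.

{\em Step 1: if $m(x,y)\neq0$, then $x$ and $y$ have the same left descents and
the same right descents.} Suppose that $xs>x$ and $ys<y$. By \eqref{eqmult},
\begin{displaymath}
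(v+v^{-1})(\uH_x,\uH_y)=(\uH_x,\uH_y\uH_s)=(\uH_x\uH_s,\uH_y)\in\mathbb{Z}[v].
\end{displaymath}
The coefficient of $v^{-1}$ gives $m(x,y)=0$. The other cases are symmetric.

{\em Step 2: if a star operation is defined on both $x$ and $y$, then
$m(x^*,y^*)=m(x,y)$.} We may assume that $x,y\in D(s,t)$. Since $y^*t<y^*$ and
$xs<x$, invariance gives
\begin{equation}\label{eqkey}
(\uH_x\uH_t,\uH_{y^*})=(v+v^{-1})(\uH_x,\uH_{y^*})=(\uH_x,\uH_{y^*}\uH_s).
\end{equation}
Expand both products by \eqref{eqstar} and take constant terms. By Step~1, the
elements $z$ having both right descents $s$ and $t$ contribute nothing. There
remains $m(x^*,y^*)$ on the left and $m(x,y)$ on the right.

{\em Step 3.} Some sequence of star operations takes $x$ to $w_\lambda$, so
Step~2 proves the claim for $x=y$. It remains to show that $m(x,y)\neq0$ forces
$x=y$. By symmetry, assume that $\col(y)\leq\col(x)=\lambda$ lexicographically.
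By Steps~1 and~2, the operations in our sequence can be applied, one after
another, to $y$ as well. They take $y$ to an element $z$ which has the same
descents as $w_\lambda$ and satisfies $\col(z)\leq\lambda$.

In either tableau of $z$, the entries $1,\dots,\lambda_1$ lie in distinct rows.
As they form a standard tableau, they all lie in the first column, and as
$\col(z)\leq\lambda$, they fill it. Deleting this column and repeating the
argument, we see that the next $\lambda_2$ entries fill the second column, and so
on. Thus $z=w_\lambda$. Star operations are injective, so $y=x$.
\end{proof}

\subsection{Translations through walls}\label{s4.2}

For a partition $\lambda$ of $n$, let $\mathcal{M}_\lambda$ be the set of
$(0,1)$-matrices with row sums $\lambda_1,\lambda_2,\dots$ and column sums
$\pi_1,\dots,\pi_r$. This set indexes the parabolic Verma modules in
$\cO_\lambda^{\fp}$: we write $\Delta^{\fp}(M):=\Delta^{\fp}(a)$, where
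$M_{ij}=1$ if and only if $-i$ occurs in the $j$-th segment of $a$. In
particular, $\cO_\lambda^{\fp}=0$ if $\mathcal{M}_\lambda$ is empty.

\begin{lemma}[Brundan]\label{lemblock}
If $\mathcal{M}_\lambda$ is not empty, then the category $\cO_\lambda^{\fp}$ is
indecomposable.
\end{lemma}

\begin{proof}
Consider \eqref{eqsum} for $\Delta^{\fp}(M)$. The terms on the right correspond
to the choices of $i<i'$ and $j<j'$ with $M_{ij}=M_{i'j'}=1$. Such a term vanishes
unless $M_{ij'}=M_{i'j}=0$. In that case it equals $\pm[\Delta^{\fp}(M')]$, where
$M'$ arises from $M$ by the {\em interchange}
\begin{displaymath}
\begin{pmatrix}1&0\\0&1\end{pmatrix}\longleftrightarrow
\begin{pmatrix}0&1\\1&0\end{pmatrix}
\end{displaymath}
in rows $i,i'$ and columns $j,j'$. Different choices give different $M'$, so
nothing cancels. Each parabolic Verma module lies in a single block of
$\cO_\lambda^{\fp}$, their classes are linearly independent, and the left hand
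side of \eqref{eqsum} comes from the block of $\Delta^{\fp}(M)$. Hence every
$\Delta^{\fp}(M')$ lies in that block.

It now suffices to recall Ryser's theorem \cite{Ry} that any two $(0,1)$-matrices
with the same row and column sums are joined by interchanges. To prove it, order
the rows so that their sums decrease weakly. If the first column has $0$ in row
$i$ and $1$ in row $i'>i$, then some other column has $1$ in row $i$ and $0$ in
row $i'$. An interchange then moves this $1$ of the first column upwards. So we
can bring the ones of the first column to the top in both matrices, delete this
column, and use induction on the number of columns.
\end{proof}

\begin{proposition}\label{propwall}
The element $h(\theta_{w_\lambda}^{\fp},\theta_{w_\lambda}^{\fp})$ is zero if
$\mathcal{M}_\lambda$ is empty, and belongs to $1+v\mathbb{Z}[v]$ otherwise.
\end{proposition}

\begin{proof}
Restrict $T$ and $U$ to the parabolic subcategories, and let $\Id$ be the
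identity functor of $\cO_\lambda^{\fp}$. By \eqref{eqadj} and \eqref{eqwall},
\begin{align*}
h(\theta_{w_\lambda}^{\fp},\theta_{w_\lambda}^{\fp})
&=h(UT,UT)=h(T,TUT)=h(\Id,TUTU)\\
&=\Big(\sum_{u\in S_\lambda}v^{2l(u)}\Big)^2h(\Id,\Id).
\end{align*}
Here $h(\Id,\Id)$ is the graded dimension of the centre of the basic algebra $B$
of $\cO_\lambda^{\fp}$. If $\mathcal{M}_\lambda$ is empty, then $B=0$. Otherwise
the centre is non-negatively graded, and its degree zero part is a subalgebra of
$B_0\cong\mathbb{C}\times\dots\times\mathbb{C}$. This part is therefore spanned by
central idempotents of $B$, and has dimension one by Lemma~\ref{lemblock}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2} and
Theorem~\ref{thm1}\eqref{thm1.1}}\label{s4.3}

Define a bilinear form on $\mathcal{H}$ by
\begin{displaymath}
(\uH_x,\uH_y):=h(\theta_x^{\fp},\theta_y^{\fp}).
\end{displaymath}
The coefficients in \eqref{eqmult} are fixed by $v\mapsto v^{-1}$, and
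$\theta_s^{\fp}$ is self-adjoint. Hence Subsection~\ref{s2.4} and the first
equality in \eqref{eqadj} give
\begin{displaymath}
(\uH_x\uH_s,\uH_y)=h(\theta_s^{\fp}\theta_x^{\fp},\theta_y^{\fp})
=h(\theta_x^{\fp},\theta_s^{\fp}\theta_y^{\fp})=(\uH_x,\uH_y\uH_s).
\end{displaymath}
The second equality in \eqref{eqadj} gives the same for left multiplication by
$\uH_s$. So the form is invariant.

Let $d$ be the smallest exponent of $v$ occurring in any $(\uH_x,\uH_y)$. We have
$d\leq0$, because the identity functor of $\cO_0^{\fp}$ is non-zero. Apply
Proposition~\ref{propform} to $v^{-d}$ times our form. The resulting function $m$
is non-zero, so $v^d$ occurs in some $(\uH_{w_\lambda},\uH_{w_\lambda})$. By
Proposition~\ref{propwall}, this forces $d=0$. The two propositions now give
\begin{equation}\label{eqzero}
\dim\mathrm{Hom}(\theta_x^{\fp},\theta_y^{\fp})_0=
\begin{cases}
1, & x=y\text{ and }\mathcal{M}_{\col(x)}\neq\varnothing;\\
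0, & \text{otherwise}.
\end{cases}
\end{equation}
This proves Theorem~\ref{thm2}.

If $\theta_x^{\fp}\neq0$, then its endomorphism algebra is finite dimensional and
non-negatively graded, with degree zero part $\mathbb{C}$. Such an algebra is
local, so $\theta_x^{\fp}$ is indecomposable as an ungraded functor.\qed

\subsection{Proof of Theorem~\ref{thm1}\eqref{thm1.2}}\label{s4.4}

Set
\begin{displaymath}
X:=\{x\in W\mid\theta_x^{\fp}\neq0\}\quad\text{ and }\quad
Y:=\{x\in W\mid\sh(x)\unrhd\pi^+\}.
\end{displaymath}
By Theorem~\ref{thm1}\eqref{thm1.1} and the Krull-Schmidt theorem, every
projective functor on $\cO_0^{\fp}$ is a direct sum of functors $\theta_x^{\fp}$
with $x\in X$. We therefore have to show that the operators $[\theta_x^{\fp}]$,
for $x\in X$, on $V:=\mathbb{C}\otimes_{\mathbb{Z}}[\cO_0^{\fp}]$ are linearly
independent.

Let $x\in X$ and $\lambda=\col(x)$. By \eqref{eqzero}, there is a matrix in
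$\mathcal{M}_\lambda$. Counting, row by row, the ones in its $k$ fullest columns,
we get
\begin{displaymath}
\pi_1^++\dots+\pi_k^+\leq\sum_i\min(\lambda_i,k)=\sh(x)_1+\dots+\sh(x)_k
\qquad(1\leq k\leq r).
\end{displaymath}
Thus $X\subseteq Y$.

By Subsection~\ref{s2.4}, our operators span the image $E$ of $\mathbb{C}[W]$ in
$\mathrm{End}_{\mathbb{C}}(V)$, and $V$ is the permutation module on the cosets of
$S_\pi$ twisted by the sign. As $\mathbb{C}[W]$ is semi-simple, Young's rule and
the Robinson-Schensted correspondence yield
\begin{displaymath}
|X|\geq\dim E=\sum_{\nu\unrhd\pi^+}f_\nu^2=|Y|\geq|X|.
\end{displaymath}
Hence the operators $[\theta_x^{\fp}]$, for $x\in X$, form a basis of $E$.\qed

The count also gives $X=Y$: the functor $\theta_x^{\fp}$ is non-zero exactly when
$\sh(x)\unrhd\pi^+$.

\end{document}
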